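\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\brak}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Construction of the Tangent Groupoid of a Carnot Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Ponge proved that the pair groupoid of a Carnot manifold deforms smoothly to its tangent group bundle, and that the resulting Lie groupoid is functorial. We give a short self-contained proof. It rests on one limit formula for the composition of two flows. This formula follows from the Taylor and Baker-Campbell-Hausdorff formulas once a vector field vanishing at the base point has been factored out. We check that the smooth structure obtained is that of Choi and Ponge, and we recover their results on Carnot differentials as consequences.
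\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the tangent groupoid of a Carnot manifold, that is, of a manifold $M$ with subbundles $H_1\subset\cdots\subset H_r=TM$ such that $[H_k,H_l]\subset H_{k+l}$. At each point $x$ these data define a graded nilpotent group $GM(x)$, called the tangent group. Bella\"iche~\cite{Be} suggested that its group law should be explained by an analogue of the tangent groupoid of Connes~\cite{Co}. Choi and Ponge~\cite{CP} confirmed this by showing that
\begin{equation*}
 \cG_HM=GM\sqcup(M\times M\times\R^*)
\end{equation*}
is a Lie groupoid which depends functorially on $(M,H)$.

Several proofs are known. The proof in~\cite{CP} relies on the theory of privileged and Carnot coordinates of~\cite{CP1,CP2} and on an approximation theorem for maps. Van Erp and Yuncken~\cite{vEY} build the Lie algebroid and then invoke the integration theorem of Nistor~\cite{Ni}. Haj Saeedi Sadegh and Higson~\cite{HH} realize $\cG_HM$ as the spectrum of a Rees algebra, whose zero fiber they then compute. Mohsen~\cite{Mo} iterates the deformation to the normal cone and then identifies the zero fiber of the result. Loizides and Meinrenken~\cite{LM} construct adapted coordinates and apply their theory of weightings. We refer to~\cite{LB,Lo} for recent work on filtered Lie groupoids.

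We show that none of these intermediate constructions is needed. Let $L_x$ denote exponential coordinates at $x$, and let $\delta_t$ be the anisotropic dilations. A vector field $Y=\sum t^kY_k$, where $Y_k$ is a section of $H_k$, has a symbol $\sigma_x(Y)\in GM(x)$. We prove (Lemma~\ref{lem:key}) that
\begin{equation*}
 \lim_{t\to0}\ \delta_t^{-1}L_x\big(\exp(Z)\exp(Y)x\big)=\sigma_x(Y)\cdot\sigma_x(Z).
\end{equation*}
The argument is to write $e^Ye^Z=e^Se^A$ modulo $t^{r+1}$, where $A$ has constant coefficients in the frame and $S$ vanishes at $x$. The factor $e^S$ does not move $x$, and the flow of $A$ is a straight line in exponential coordinates. This one formula yields the smoothness of the changes of charts, of the multiplication, and of the maps induced by Carnot manifold maps (Theorems~\ref{thm:main} and~\ref{thm:functor}). The group law of $GM(x)$ appears in the same step, so the zero fiber needs no separate identification.

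The ingredients are classical. The Baker-Campbell-Hausdorff formula for flows is in~\cite{NSW}, and it is applied to power series in $t$, for singular filtrations, in~\cite[Appendix~A]{AMY}. The closest antecedents of our lemma are the descriptions of tangent cones by flows acting on jets of curves, due to Agrachev-Marigo~\cite{AM}, Julg-van Erp~\cite{JvE} in step~2, and Loizides-Meinrenken~\cite{LM}. Our charts are local versions of those of~\cite{vEY}. Division by powers of $t$ and passage to the graph of a map are both used in~\cite{CP}. Our contribution is the observation that the above factorization, carried out at a single point, proves the whole theorem. Apart from calculus and the basic theory of flows, the only result we quote is the formal Baker-Campbell-Hausdorff formula.

The paper is arranged as follows. Section~\ref{sec:carnot} fixes the notation. Section~\ref{sec:flows} proves the limit formula, and Section~\ref{sec:groupoid} deduces the main theorem and functoriality. Section~\ref{sec:coord}, which is not used in these proofs, shows that our smooth structure is that of~\cite{CP} and derives the approximation theorem for maps.

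\section{Carnot Manifolds}\label{sec:carnot}
In this section, we set up the notation. Manifolds are smooth, Hausdorff and second countable, and $\exp(Y)x$ is the image of $x$ under the time-one flow of a vector field $Y$.

\subsection{The Dynkin product}
On a nilpotent Lie algebra $\fl$, the Dynkin series
\begin{equation*}
 Y\cdot Z=Y+Z+\tfrac12[Y,Z]+\cdots
\end{equation*}
is a finite sum of iterated brackets. It is a group law with inverse $Y\mapsto-Y$, and it is preserved by Lie algebra maps. If $\fl$ acts on a vector space in such a way that any product of $r+1$ of its elements is zero, then $e^Ye^Z=e^{Y\cdot Z}$. This is the Baker-Campbell-Hausdorff formula (see~\cite[Part~I, Ch.~IV]{Se}).

\subsection{The tangent group bundle}
Let $(M,H)$ be a Carnot manifold of dimension $n$ and step $r$. We set $H_0=0$ and $H_k=TM$ for $k\geq r$. Let $\fg M=\bigoplus_{k=1}^rH_k/H_{k-1}$, and let $\sigma_k:H_k\to H_k/H_{k-1}$ be the quotient map. By the Leibniz rule, the formula
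\begin{equation}\label{eq:bracket}
 \big[\sigma_k(Y(x)),\sigma_l(Z(x))\big]=\sigma_{k+l}\big([Y,Z](x)\big),
\end{equation}
for sections $Y$ of $H_k$ and $Z$ of $H_l$, defines a nilpotent Lie bracket on each fiber $\fg M(x)$. The \emph{tangent group bundle} $GM$ is $\fg M$ with the fiberwise Dynkin product. For $t\in\R$, the dilation $\delta_t$ is multiplication by $t^k$ on $H_k/H_{k-1}$. In particular, $\delta_0=0$.

A \emph{Carnot manifold map} between step $r$ Carnot manifolds is a smooth map $\phi:M\to M'$ whose differential $\phi'$ sends each $H_k$ into $H_k'$. Its \emph{Carnot differential} is the induced graded linear map $\hat\phi'(x):\fg M(x)\to\fg M'(\phi(x))$.

\subsection{Exponential coordinates}
An \emph{$H$-frame} is a frame $X=(X_1,\ldots,X_n)$ over an open set $U$, with weights $w_j\in\{1,\ldots,r\}$, such that each $H_k$ is spanned by the $X_j$ with $w_j\leq k$. The basis $\sigma_{w_j}(X_j(x))$ identifies $GM(x)$ with $\R^n$, and then $\delta_t\xi=(t^{w_1}\xi_1,\ldots,t^{w_n}\xi_n)$. For $v\in\R^n$ we set
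\begin{equation*}
 X_v=v_1X_1+\cdots+v_nX_n,\qquad E_x(v)=\exp(X_v)x .
\end{equation*}
By the inverse function theorem, each point of $U$ has an open neighborhood $V$ such that, for some open ball $B$ centered at $0$, the map $(x,v)\mapsto(x,E_x(v))$ is a diffeomorphism from $V\times B$ onto an open set $W\subset V\times U$. We write its inverse as $(x,y)\mapsto(x,L_x(y))$.

\section{Anisotropic Limits of Flows}\label{sec:flows}
In this section, we prove the two lemmas on which everything rests. The first one turns pointwise limits into smoothness.

\begin{lemma}\label{lem:div}
Let $P$ be a manifold, $\Omega\subset P\times\R$ an open set, and $F:\Omega\to\R^n$ a smooth map. Suppose that $\lim_{t\to0}\delta_t^{-1}F(p,t)$ exists whenever $(p,0)\in\Omega$. Then $\delta_t^{-1}F(p,t)$, extended to $t=0$ by these limits, is smooth on $\Omega$.
\end{lemma}
\begin{proof}
We have $F_j(p,t)=O(t^{w_j})$ for each $p$, so $\partial_t^kF_j(p,0)=0$ for $k<w_j$. By Taylor's formula with integral remainder, $F_j$ is $t^{w_j}$ times a smooth function.
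\end{proof}

Fix an $H$-frame $X$ and a point $x\in V$. Let $\fl$ be the space of polynomials $Y=\sum_{k=1}^rt^kY_k$, where $Y_k$ is a germ at $x$ of a section of $H_k$. Since $[H_k,H_l]\subset H_{k+l}$, the bracket of vector fields, taken modulo $t^{r+1}$, makes $\fl$ a nilpotent Lie algebra. By~\eqref{eq:bracket}, the \emph{symbol}
\begin{equation*}
 \sigma_x:\fl\longrightarrow\fg M(x),\qquad \sigma_x(Y)=\sum_k\sigma_k(Y_k(x)),
\end{equation*}
is a Lie algebra map, and so it preserves Dynkin products. For instance, $X_{\delta_t\xi}=\sum t^{w_j}\xi_jX_j$ lies in $\fl$ and has symbol $\xi$. In the notation $\exp(Y)$, the variable $t$ is a small parameter which is held fixed along the flow.

\begin{lemma}\label{lem:key}
For all $Y,Z\in\fl$, we have
\begin{equation*}
 \lim_{t\to0}\ \delta_t^{-1}L_x\big(\exp(Z)\exp(Y)x\big)=\sigma_x(Y)\cdot\sigma_x(Z).
\end{equation*}
\end{lemma}
\begin{proof}
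Let $\fl$ act on polynomials in $t$, modulo $t^{r+1}$, whose coefficients are germs of smooth functions at $x$. We write $\equiv$ for equality up to $O(t^{r+1})$. For such a germ $f$, the $m$-th derivative of $s\mapsto f(\exp(sY)y)$ is $(Y^mf)(\exp(sY)y)$, and $Y^{r+1}f$ is divisible by $t^{r+1}$. Thus Taylor's formula gives $f(\exp(Y)y)\equiv(e^Yf)(y)$, uniformly for $y$ near $x$. Using this twice, we get
\begin{equation}\label{eq:taylor}
 f\big(\exp(Z)\exp(Y)x\big)\equiv(e^Zf)\big(\exp(Y)x\big)\equiv(e^Ye^Zf)(x).
\end{equation}

We now choose $v^1,\ldots,v^r\in\R^n$ such that $A=\sum t^kX_{v^k}$ lies in $\fl$ and all the coefficients of
\begin{equation*}
 S=Y\cdot Z\cdot(-A)
\end{equation*}
vanish at $x$. Since brackets raise the degree in $t$, the coefficient of $t^k$ in $S$ is $R_k-X_{v^k}$, where $R_k$ is a section of $H_k$ that depends only on $Y$, $Z$ and $v^1,\ldots,v^{k-1}$. So we may define $v^k$ recursively by $X_{v^k}(x)=R_k(x)$. Note that $v^k_j=0$ for $w_j>k$, so that $A\in\fl$.

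As $S$ vanishes at $x$, we have $(e^Sg)(x)=g(x)$ for every $g$. Since $e^Ye^Z=e^Se^A$, it follows that
\begin{equation*}
 (e^Ye^Zf)(x)=(e^Af)(x)\equiv f\big(\exp(A)x\big).
\end{equation*}
We combine this with~\eqref{eq:taylor} and take for $f$ the components of $L_x$. As $\exp(A)x=E_x(\sum t^kv^k)$, we obtain
\begin{equation*}
 L_x\big(\exp(Z)\exp(Y)x\big)\equiv\sum_kt^kv^k .
\end{equation*}
The $j$-th component of the right-hand side is $t^{w_j}v_j^{w_j}+O(t^{w_j+1})$, and $v_j^{w_j}$ is the $j$-th coordinate of $\sigma_x(A)$. As $w_j\leq r$, the limit exists and equals $\sigma_x(A)$. Finally, $\sigma_x(S)=0$ says that $\sigma_x(A)=\sigma_x(Y)\cdot\sigma_x(Z)$.
\end{proof}

\section{The Tangent Groupoid}\label{sec:groupoid}
In this section, we prove the main theorem. The groupoid $\cG=\cG_HM$ has base $M\times\R$. It is the disjoint union of the group bundle $GM$, which lies over $M\times\{0\}$, and of $\cG^*=M\times M\times\R^*$. On $\cG^*$ the range, source and product are
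\begin{equation*}
 \sr(x,y,t)=(x,t),\qquad \so(x,y,t)=(y,t),\qquad (x,y,t)\cdot(y,z,t)=(x,z,t).
\end{equation*}

\subsection{The differentiable structure}
Given an $H$-frame with $V$, $B$, $W$ as in Section~\ref{sec:carnot}, we define, on the open set $\{(x,\xi,t)\in V\times\R^n\times\R;\ \delta_t\xi\in B\}$,
\begin{equation*}
 \Psi(x,\xi,t)=
 \begin{cases}
 \big(x,E_x(\delta_t\xi),t\big)&\text{if $t\neq0$},\\
 \xi\in GM(x)&\text{if $t=0$}.
 \end{cases}
\end{equation*}
This is a bijection onto $GM_{|V}\sqcup(W\times\R^*)$, and it restricts to a diffeomorphism from $\{t\neq0\}$ onto $W\times\R^*$.

\begin{lemma}\label{lem:atlas}
The maps $\Psi^{-1}$ and the charts of $\cG^*$ form an atlas which makes $\cG$ a manifold. It contains $\cG^*$ as an open subset and $GM$ as a closed hypersurface.
\end{lemma}
\begin{proof}
Let $\Psi'$ come from a second $H$-frame $X'$. The domain of $\Psi'^{-1}\circ\Psi$ is the open set on which $(x,E_x(\delta_t\xi))\in W'$. For $t\neq0$ we have
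\begin{equation*}
 \Psi'^{-1}\circ\Psi(x,\xi,t)=\big(x,\ \delta_t^{-1}L'_x(\exp(X_{\delta_t\xi})x),\ t\big).
\end{equation*}
We apply Lemma~\ref{lem:key} to the frame $X'$, with $Y=X_{\delta_t\xi}$ and $Z=0$. It shows that the middle term tends to the coordinates of $\Psi(x,\xi,0)$ in the frame $X'$, which is the value of that term at $t=0$. By Lemma~\ref{lem:div} the transition map is smooth.

Countably many charts cover $\cG$. The map $(\sr,\so)$ is continuous, and two distinct points that it does not separate lie in one fiber $GM(x)$, hence in one chart. So $\cG$ is Hausdorff. In each chart $GM$ is given by $t=0$.
\end{proof}

\subsection{The groupoid operations}
The operations have the required properties over $t\neq0$, so we only need to look at points of $GM$.

\begin{lemma}\label{lem:easy}
Inversion is smooth, $\sr$ and $\so$ are submersions, and the unit map is an embedding.
\end{lemma}
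\begin{proof}
Reversing the flow shows that $y=E_x(v)$ implies $x=E_y(-v)$. Hence, near $t=0$,
\begin{equation*}
 \Psi(x,\xi,t)^{-1}=\Psi\big(E_x(\delta_t\xi),-\xi,t\big).
\end{equation*}
So inversion is a smooth involution. The map $\sr\circ\Psi(x,\xi,t)=(x,t)$ is a submersion, and $\so$ is the composition of $\sr$ with inversion. The unit map $(x,t)\mapsto\Psi(x,0,t)$ is a smooth section of $\sr$, and hence an embedding.
\end{proof}

In particular, the set $\cG^{(2)}$ of composable pairs is a submanifold of $\cG\times\cG$.

\begin{lemma}\label{lem:mult}
The multiplication $\cG^{(2)}\to\cG$ is smooth.
\end{lemma}
\begin{proof}
Two composable elements of $GM$ lie in a common chart. The elements $\Psi(x,\xi,t)$ and $\Psi(y,\eta,t')$ are composable exactly when $y=E_x(\delta_t\xi)$ and $t'=t$. Thus $(x,\xi,\eta,t)$ are local coordinates on $\cG^{(2)}$. Near $t=0$ the product is $\Psi(x,\mu_t(x,\xi,\eta),t)$, where
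\begin{equation}\label{eq:mu}
 \mu_t(x,\xi,\eta)=\delta_t^{-1}L_x\big(\exp(X_{\delta_t\eta})\exp(X_{\delta_t\xi})x\big)\quad(t\neq0),\qquad \mu_0(x,\xi,\eta)=\xi\cdot\eta .
\end{equation}
By Lemma~\ref{lem:key} we have $\mu_t\to\mu_0$ pointwise. By Lemma~\ref{lem:div}, $\mu$ is smooth in $(x,\xi,\eta,t)$.
\end{proof}

Lemmas~\ref{lem:atlas}--\ref{lem:mult} together give the main theorem.

\begin{theorem}[Choi-Ponge~\cite{CP}]\label{thm:main}
For every Carnot manifold $(M,H)$, the groupoid $\cG_HM$ is a Lie groupoid.
\end{theorem}

\subsection{Functoriality}
A Carnot manifold map $\phi:M\to M'$ induces a map $\Phi:\cG_HM\to\cG_{H'}M'$, given by $\hat\phi'$ on $GM$ and by $(x,y,t)\mapsto(\phi(x),\phi(y),t)$ on $\cG^*$.

\begin{theorem}[\cite{CP}]\label{thm:functor}
The map $\Phi$ is a morphism of Lie groupoids, and $(M,H)\mapsto\cG_HM$ is a functor. In particular, each $\hat\phi'(x)$ is a group map.
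\end{theorem}
\begin{proof}
Choose an $H$-frame $X$ and an $H'$-frame $X'$ with $\phi(U)\subset V'$. We claim that
\begin{equation}\label{eq:phi}
 \lim_{t\to0}\ \delta_t^{-1}L'_{\phi(x)}\big(\phi(E_x(\delta_t\xi))\big)=\hat\phi'(x)\xi .
\end{equation}
The filtration $H_k\oplus H'_k$ makes $U\times U'$ a Carnot manifold, and the frame $(X,X')$ has exponential coordinates $L_x\times L'_{x'}$. Write $\phi'(y)X_j(y)=\sum_{w'_k\leq w_j}c_{jk}(y)X'_k(\phi(y))$, and set
\begin{equation*}
 \tilde X_j(y,y')=X_j(y)+\sum_{w'_k\leq w_j}c_{jk}(y)X'_k(y').
\end{equation*}
This is a section of $H_{w_j}\oplus H'_{w_j}$ which lifts $X_j$ and is tangent to the graph of $\phi$. Therefore, $Y=\sum t^{w_j}\xi_j\tilde X_j$ has symbol $(\xi,\hat\phi'(x)\xi)$ at $(x,\phi(x))$, and
\begin{equation*}
 \exp(Y)(x,\phi(x))=\big(E_x(\delta_t\xi),\phi(E_x(\delta_t\xi))\big).
\end{equation*}
Thus~\eqref{eq:phi} is the second component of Lemma~\ref{lem:key}, with $Z=0$.

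By~\eqref{eq:phi} and Lemma~\ref{lem:div}, the map $\Psi'^{-1}\circ\Phi\circ\Psi$ is smooth near $t=0$, so $\Phi$ is smooth. It preserves the groupoid operations on the dense subsets where $t\neq0$, and hence everywhere. Compatibility with composition is the chain rule for $\phi'$, passed to the quotients $H_k/H_{k-1}$.
\end{proof}

\section{Carnot Coordinates and Tangent Approximation}\label{sec:coord}
In this section, we compare our charts with those of~\cite{CP}. We prove all the facts about Carnot coordinates that we use.

If $h$ is a smooth map defined near $0$ between graded vector spaces, we set $h_t=\delta_t^{-1}\circ h\circ\delta_t$. We write $h\sim h_0$ when $h_t\to h_0$ pointwise as $t\to0$. In that case $h_t(\xi)$ is smooth in $(\xi,t)$ across $t=0$, by Lemma~\ref{lem:div}. It follows that $\sim$ is compatible with composition. Moreover, if $h$ is a local diffeomorphism at $0$ and $h\sim\id$, then $h^{-1}\sim\id$, by the inverse function theorem applied to $(\xi,t)\mapsto(h_t(\xi),t)$.

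\subsection{Carnot coordinates}
Fix an $H$-frame near $a$. Let $X_j^a(\zeta)=\partial_{\eta_j}(\zeta\cdot\eta)|_{\eta=0}$ be the corresponding left-invariant vector fields on $GM(a)=\R^n$. A chart $\psi$ centered at $a$ is \emph{linearly adapted} if $\psi'(a)X_j(a)=\partial_j$ for all $j$. It is a \emph{Carnot chart} if, in addition,
\begin{equation*}
 X_j^t:=(\delta_t^{-1}\circ\psi)_*(t^{w_j}X_j)\longrightarrow X_j^a\qquad\text{as $t\to0$}.
\end{equation*}
In~\cite{CP} this convergence is required in $C^\infty$ on the range of $\psi$, with error $O(t)$. By homogeneity and Lemma~\ref{lem:div}, this is equivalent to pointwise convergence on $\R^n$, and $X_j^t(\zeta)$ is then smooth in $(\zeta,t)$ across $t=0$.

\begin{lemma}\label{lem:carnot}
A linearly adapted chart $\psi$ is a Carnot chart if and only if $\psi\circ E_a\sim\id$.
\end{lemma}
\begin{proof}
Set $h=\psi\circ E_a$. The integral curve from $0$ of $\sum\xi_jX_j^t$ is $s\mapsto h_t(s\xi)$, and that of $\sum\xi_jX_j^a$ is $s\mapsto s\xi$. If $\psi$ is a Carnot chart, the continuous dependence of integral curves on parameters gives $h_t(\xi)\to\xi$.

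Conversely, suppose that $h\sim\id$. Differentiating~\eqref{eq:mu} gives
\begin{equation*}
 X_j^t\big(h_t(\xi)\big)=\partial_{\eta_j}\,h_t\big(\mu_t(a,\xi,\eta)\big)\big|_{\eta=0}.
\end{equation*}
We take $\xi=(h^{-1})_t(\zeta)$. As $h_t$, $(h^{-1})_t$ and $\mu_t$ are smooth across $t=0$, the right-hand side tends to $X_j^a(\zeta)$.
\end{proof}

Now let $\kappa:U\to\R^n$ be any chart on the domain of an $H$-frame. For a multi-index $\alpha$, set $\brak\alpha=\sum w_j\alpha_j$. The next lemma yields the \emph{$\varepsilon$-Carnot coordinates} of~\cite{CP,CP2}.

\begin{lemma}\label{lem:eps}
For each $x\in U$, there is a unique map $\varepsilon_x=\hat\varepsilon\circ T$ such that $\varepsilon_x\circ\kappa$ is a Carnot chart at $x$, where $T$ is invertible and affine, $T(\kappa(x))=0$, and
\begin{equation*}
 \hat\varepsilon_k(z)=z_k+\sum_{|\alpha|\geq2,\ \brak\alpha\leq w_k}d_{k\alpha}z^\alpha,\qquad k=1,\ldots,n.
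\end{equation*}
Moreover, $(x,z)\mapsto(x,\varepsilon_x(z))$ is a diffeomorphism of $U\times\R^n$.
\end{lemma}
\begin{proof}
Linear adaptedness determines $T$, smoothly in $x$. Then $g=T\circ\kappa\circ E_x$ satisfies $g(v)=v+O(|v|^2)$. By Lemma~\ref{lem:carnot}, the remaining condition is that the Taylor series of $\hat\varepsilon_k(g(v))-v_k$ contain no monomial $v^\beta$ with $\brak\beta\leq w_k$. This is automatic for $|\beta|\leq1$. For $|\beta|\geq2$, the coefficient of $v^\beta$ is $d_{k\beta}$ plus a polynomial in the Taylor coefficients of $g$ and the $d_{k\alpha}$ with $|\alpha|<|\beta|$. This determines the $d_{k\beta}$ recursively, as smooth functions of $x$. Finally, $\hat\varepsilon_k(z)-z_k$ involves only the $z_j$ with $w_j<w_k$, so $\hat\varepsilon$ is inverted by successive substitution.
\end{proof}

In~\cite{CP} the differentiable structure of $\cG$ near $GM$ is defined by the maps $\gamma_\kappa$ on $GM_{|U}\sqcup(U\times U\times\R^*)$ given by
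\begin{equation*}
 \gamma_\kappa(x,y,t)=\big(\kappa(x),\delta_t^{-1}\varepsilon_x(\kappa(y)),t\big),\qquad \gamma_\kappa(\xi)=(\kappa(x),\xi,0)\quad\text{for $\xi\in GM(x)$}.
\end{equation*}

\begin{proposition}\label{prop:same}
Each $\gamma_\kappa$ is a chart of the manifold $\cG$ of Section~\ref{sec:groupoid}. Hence the topology and the differentiable structure in Theorem~\ref{thm:main} are those of~\cite{CP}.
\end{proposition}
\begin{proof}
The domain of $\gamma_\kappa$ is open, since $\sr$ and $\so$ are continuous. By Lemma~\ref{lem:eps}, $\gamma_\kappa$ is injective and is a local diffeomorphism where $t\neq0$. If $\Psi$ is built from the same frame, then for $t\neq0$ we have
\begin{equation*}
 \gamma_\kappa\circ\Psi(x,\xi,t)=\big(\kappa(x),\ (\varepsilon_x\circ\kappa\circ E_x)_t(\xi),\ t\big).
\end{equation*}
By Lemma~\ref{lem:carnot} this tends to $(\kappa(x),\xi,0)=\gamma_\kappa\circ\Psi(x,\xi,0)$ as $t\to0$. So $\gamma_\kappa\circ\Psi$ is smooth by Lemma~\ref{lem:div}, and its differential is invertible at $t=0$. Thus $\gamma_\kappa$ is an injective local diffeomorphism.
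\end{proof}

\subsection{Tangent approximation}
The approximation theorem, which is an ingredient of the construction in~\cite{CP}, is now a consequence of it. We set $\|z\|=\sum|z_j|^{1/w_j}$.

\begin{theorem}[\cite{CP}]\label{thm:approx}
Let $\phi:M\to M'$ be a Carnot manifold map, and let $\psi$ and $\chi$ be Carnot charts at $a$ and $\phi(a)$. Then $f=\chi\circ\phi\circ\psi^{-1}$ satisfies
\begin{equation*}
 f_k(z)=\big(\hat\phi'(a)z\big)_k+O\big(\|z\|^{w_k'+1}\big)\qquad\text{near $z=0$, for every $k$}.
\end{equation*}
\end{theorem}
\begin{proof}
We have $f=(\chi\circ E'_{\phi(a)})\circ(L'_{\phi(a)}\circ\phi\circ E_a)\circ(\psi\circ E_a)^{-1}$. By Lemma~\ref{lem:carnot} and~\eqref{eq:phi}, we get $f\sim\hat\phi'(a)$. Hence $\delta_t^{-1}f(\delta_t\xi)=\hat\phi'(a)\xi+O(t)$, uniformly on the compact set $\|\xi\|=1$. It remains to write $z=\delta_t\xi$ with $t=\|z\|$.
\end{proof}

\begin{remark}
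Suppose that $M$ and $M'$ are graded nilpotent groups, identified with their Lie algebras and equipped with left-invariant graded frames. Then $E_a(v)=a\cdot v$, and~\eqref{eq:phi} reads
\begin{equation*}
 \lim_{t\to0}\ \delta_t^{-1}\big(\phi(a)^{-1}\cdot\phi(a\cdot\delta_t\xi)\big)=\hat\phi'(a)\xi .
\end{equation*}
So the Pansu derivative~\cite{Pa} of a Carnot manifold map exists everywhere and equals its Carnot differential, as was shown in~\cite{CP}.
\end{remark}

\end{document}
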